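\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A driven tracer with overtaking]{Ballisticity of a driven tracer with overtaking in symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a driven tracer which can overtake the particles of a one-dimensional symmetric exclusion process has a non-zero deterministic speed and Gaussian fluctuations whenever it would be ballistic in the frozen bath. No assumption is made on the rate of the bath. This establishes, on the infinite line, ballisticity in the whole localized phase predicted by Miron, Mukamel and Posch. The proof does not use the stationary law of the bath seen from the tracer, which is unknown. Jams are ruled out by a maximum principle for the height function of the bath.
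\end{abstract}

\maketitle

\section{Introduction}

We show that a driven tracer which may overtake the particles of a one-dimensional symmetric simple exclusion process (SSEP) is ballistic under an explicit, non-perturbative condition. The model describes a probe pulled through a narrow channel. It is a random walk in a dynamic random environment in which the walk also acts on the environment.

The parameters are a density $\rho\in(0,1)$ and four rates. The bath is an SSEP of density $\rho$. The tracer jumps onto a hole on its right at rate $p_0$ and onto a hole on its left at rate $q_0$. It changes places with a particle on its right at rate $p_1$ and with a particle on its left at rate $q_1$. Without overtaking, that is, for $p_1=q_1=0$, the displacement is of order $\sqrt t$ (\cite{bomr}, \cite{lov}). An approximate formula for the speed with overtaking was given in \cite{cmp}. Using mean-field theory and simulations on a ring, Miron, Mukamel and Posch \cite{mmp} predicted a phase transition. In their \emph{extended} phase the tracer pushes a macroscopic jam and its speed vanishes. In their \emph{localized} phase the speed is non-zero. In our notation, the localized phase is the region where
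\begin{equation}\label{phase}
(1-\rho)\frac{q_0}{p_0}+\rho\frac{q_1}{p_1}<1
\qquad\text{or}\qquad
(1-\rho)\frac{p_0}{q_0}+\rho\frac{p_1}{q_1}<1 .
\end{equation}
These are exactly Solomon's conditions \cite{solomon} for non-zero speed in a frozen bath. Mohanty \cite{mohanty} recently found a linear martingale for this model, in a version where the bath rates may depend on the species. When $q_0/p_0=q_1/p_1$ he derives from it the exact speed, assuming that the disturbance of the bath stays localized. For a walk that does not act on the SSEP the picture is different. There the law of large numbers was proved, apart from at most two densities, in \cite{hkt}, and Solomon's interval of zero speed shrinks to at most one point \cite{ckr}.

Here we prove that \eqref{phase} implies a strong law of large numbers with non-zero speed and an invariance principle. The bath may contain any finite number of species. If all local drifts have the same strict sign, linear growth of the displacement follows quickly from Mohanty's martingale. The difficult case is that of opposite drifts, for which we know of no earlier rigorous proof of ballisticity. In that case the bath seen from the tracer has a reversible product measure with different densities on the two sides, under which the tracer is jammed. One has to show that the process is not drawn towards this state. We do not treat the other half of the prediction of \cite{mmp}, that the speed vanishes when \eqref{phase} fails.

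In place of the unknown stationary law seen from the tracer we work with linear functions of the configuration, on which the generator acts as a Laplacian. This device is used in \cite{mpx} for a walk without drift. It represents the height function of the bath as a solution of the heat equation with a source at the tracer. Under \eqref{phase}, a slow tracer sits on a strictly monotone stretch of the height function, so by the maximum principle the source cannot build a jam. To quantify this we combine the Feynman--Kac approach to local equilibrium (\cite{kl}; see \cite{jls} for its use at a tagged particle) with Hardy's inequality, which controls many block sizes at once. Backtracking is excluded by a fluctuation identity of the kind studied in \cite{ls} and a logarithmic Sobolev inequality. The last step is a regeneration argument of the type used in \cite{sz}, \cite{adv} and \cite{hs}.

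\section{Model and statement of the theorem}

Fix a finite set $\cA$ of types, a probability measure $\mu$ on $\cA$ with full support, and rates $p,q:\cA\to(0,\infty)$. Put $r=q/p$ and $\mu(f)=\sum_a\mu(a)f(a)$. Every site other than that of the tracer carries an \emph{object}, and holes count as objects. We index these sites by $\ZZ$ and call them \emph{cells}. Cell $y$ is the edge between the vertices $y$ and $y+1$, and the tracer sits on a vertex. Let $\eta_y$ be the type in cell $y$. The process $(\eta(t),X_t)$ has generator
\begin{equation}\label{gen}
\begin{aligned}
\mathcal Lf(\eta,x)={}&\sum_{z\ne x}\big[f(\eta^{z-1,z},x)-f(\eta,x)\big]
+p(\eta_x)\big[f(\eta,x+1)-f(\eta,x)\big]\\
&+q(\eta_{x-1})\big[f(\eta,x-1)-f(\eta,x)\big],
\end{aligned}
\end{equation}
where $\eta^{z-1,z}$ is $\eta$ with the cells $z-1$ and $z$ exchanged. Any other positive rate of the bath reduces to this one by multiplying $p$ and $q$ by a common factor. The environment seen from the tracer is $\xi_y(t)=\eta_{X_t+y}(t)$. Under $\PP$ we have $X_0=0$ and $\eta(0)\sim\mu^{\otimes\ZZ}$. Under $\PP_\xi$ we have $X_0=0$ and $\eta(0)=\xi$.

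We use the following construction. Each vertex $z$ has a Poisson clock of rate one on $\RR$. When it rings, the objects in cells $z-1$ and $z$ are exchanged, unless the tracer is at $z$. At positive times the tracer makes attempts at rate $2\gamma$, where $\gamma=\max_a\max\{p(a),q(a)\}$. Each attempt has a fair random direction and a uniform mark in $[0,1]$. It \emph{reads} the adjacent object in that direction, and succeeds if the mark is at most $p/\gamma$ (to the right) or $q/\gamma$ (to the left), evaluated at the type read. Under $\PP$ we extend the process to times $s<0$ by putting $X_s=0$ and carrying out all rings, so that $(\eta(s))_{s\le0}$ is stationary. Let $\cF_s$ be generated by the configurations, rings and attempts up to time $s$. A \emph{free path} is a trajectory through the cells obtained by obeying every ring. It is a random walk whose generator is the discrete Laplacian $\Delta$.

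Our main result is the following.

\begin{theorem}\label{t1}
Assume $\mu(r)<1$. There are constants $v>0$ and $\sigma>0$ such that $X_t/t\to v$, $\PP$-almost surely, and such that under $\PP$ the processes
\[
\Big(\frac{X_{nt}-vnt}{\sigma\sqrt n}:t\ge0\Big)
\]
converge in the Skorohod topology to a standard Brownian motion as $n\to\infty$. If $r$ is constant, then $v=(1-r)/\mu(1/p)$.
\end{theorem}

By reflection, the same limit theorems hold with $v<0$ when $\mu(1/r)<1$. For $\cA=\{0,1\}$ the two cases together are \eqref{phase}.

The main work is a lower bound on the increments of $X$ that is uniform in time. Let $m_k=2^k$ and $T_k=m_k^4$. For $t\in\NN$ put $I_k=[t-T_k,t]\cap[0,\infty)$ and
\begin{equation}\label{H}
\cH_k(t)=\Big\{X_s-X_{s'}\ge\frac{s-s'}{m_k}-m_k\ \text{ for all }s'\le s\text{ in }I_k\Big\}.
\end{equation}

\begin{theorem}\label{t2}
Assume $\mu(r)<1$. There is $c>0$ such that $\PP(\cH_k(t)^c)\le\exp(-m_k^c)$ for all large $k$, uniformly in $t\in\NN$.
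\end{theorem}

A union bound deduces this from the next statement, in which each scale is controlled by an event that is likely whatever the distant past.

\begin{theorem}\label{t3}
Assume $\mu(r)<1$. There are $c>0$, $k_0$ and events $\cG_k(t)\in\cF_t$ such that, almost surely, for all $k\ge k_0$ and $t\in\NN$,
\[
\PP\big(\cG_k(t)^c\mid\cF_{t-T_{k+2}}\big)\le\exp(-m_k^c)
\qquad\text{and}\qquad
\bigcap_{j\ge k}\cG_j(t)\subset\cH_k(t).
\]
\end{theorem}

\section{Proofs}

We assume $\mu(r)<1$ from now on. Constants $c,C>0$ may change from line to line. They depend only on $\mu,p,q$ and the function $g$ below, unless we say otherwise. General estimates on heat kernels, martingales and localization are collected in Section \ref{tech}.

The proofs rest on two observations. The first is that the height function solves a heat equation with a source. Write $\nabla F(y)=F(y)-F(y+1)$, and let $g:\cA\to\RR$ satisfy $\mu(g)=0$. Define $U_s:\ZZ\to\RR$ by $\nabla U_s(y)=g(\eta_y(s))$, by $U_0(0)=0$, and by the rule that $U(z)$ changes only when cells $z-1$ and $z$ are exchanged. Such an exchange adds $\Delta U(z)$ to $U(z)$. Hence
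\[
\dd U_s(z)=\Delta U_s(z)\dd s+b_s\one_{\{z=X_s\}}\dd s+\dd M_s(z),
\qquad b_s=-\Delta U_s(X_s)\one_{\{s\ge0\}}.
\]
Here $|b_s|\le C$, and the $M(z)$ are martingales with bounded jumps, no common jumps, and $\dd\langle M(z)\rangle_s\le C\dd s$. Let $P_w=e^{w\Delta}$ have kernel $h_w$. Duhamel's formula gives, for $a\le s$,
\begin{equation}\label{duhamel}
U_s=P_{s-a}U_a+N_s^{(a,s]}+S_s^{(a,s]},
\end{equation}
where, for a time interval $J$,
\[
N_s^J(y)=\int_J\sum_zh_{s-s'}(y-z)\dd M_{s'}(z),
\qquad
S_s^J(y)=\int_Jh_{s-s'}(y-X_{s'})\,b_{s'}\dd s'.
\]
For $f:\cA\to\RR$, let $Y_s(f)$ be the sum, over the jumps of the tracer in $[0,s]$, of $\pm f(a)$. Here $a$ is the type crossed and the sign is that of the jump. The height at the tracer changes only when the tracer jumps. So, with $g=f-\mu(f)$,
\begin{equation}\label{cross}
Y_s(f)=\mu(f)X_s-U_s(X_s).
\end{equation}

The second observation is that a confined tracer is reversible. Fix an integer $R\ge1$ and suppress the jumps out of $[-2R,2R]$. Let $\pi$ be the probability measure under which $x\in[-2R,2R]$ has weight proportional to $\mu(1/r)^x$ and, given $x$, the cells are independent, with law $\mu$ for $y\ge x$ and law proportional to $\mu/r$ for $y<x$. Then
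\begin{equation}\label{db}
r(\eta_x)\,\pi(\dd\eta,x+1)=\pi(\dd\eta,x),\qquad -2R\le x<2R,
\end{equation}
so $\pi$ is reversible. Let $\cE$ be the Dirichlet form and $\|\cdot\|$ the norm of $L^2(\pi)$. Let $\chi(x)=\min\{1,2-|x|/R\}$. Functions of $\xi$ are regarded as functions of $(\eta,x)$.

\subsection{Proof of local equilibrium next to a slow tracer}

For positive integers $L$ and $m$ put
\[
G_L^-=\frac1L\sum_{i=1}^Lr(\xi_{-i})-1,\qquad
G_L^+=\frac1L\sum_{i=0}^{L-1}\frac1{r(\xi_i)}-1,
\]
and
\[
Q_L=(G_L^-)^2+(G_L^+)^2,\qquad W=\sum_{\sqrt m\le L\le m}\frac{Q_L}{L^2}.
\]
Note that $W\le C$.

\begin{proposition}\label{hardy}
Let $K,m$ be positive integers and let $\zeta$ be the first time at which $|X|=(K+4)m$. For every $\xi$,
\[
\PP_\xi\Big(\int_0^{\zeta\wedge(K+2)m^2}W(\xi(s))\dd s\ge CKm\Big)\le3e^{-m}.
\]
\end{proposition}

\begin{proof}
Take $R=(K+4)m$. By Lemma \ref{fk} with $s=T=(K+2)m^2$, it suffices to show that every local $f$ with $\|f\|=1$ satisfies
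\begin{equation}\label{form}
\pi(\chi^2Wf^2)\le C\cE(f)+C/m .
\end{equation}
We treat $G=G_L^-$ with $L\le m$. The argument for $G_L^+$ is its mirror image. Put
\[
Df(\eta,x)=\one_{\{x<2R\}}\big(f(\eta,x+1)-f(\eta,x)\big),\qquad e_0=\|Df\|,
\]
and $e_i=\|f(\eta^{x-i-1,x-i},x)-f(\eta,x)\|$ for $i\ge1$. Then $\sum_ie_i^2\le C\cE(f)$. Let $E_L=e_0+\dots+e_{L-1}$ and $\varphi=\chi^2G$. We split
\begin{equation}\label{split}
\|f\chi G\|^2=\pi\big(f^2\varphi\,(r(\xi_{-1})-1)\big)
+\frac1L\sum_{i=1}^L\pi\big(f^2\varphi\,(r(\xi_{-i})-r(\xi_{-1}))\big).
\end{equation}

Since $\varphi$ vanishes at $x=\pm2R$, \eqref{db} shows that the first term equals $\pi(D(f^2\varphi))$. We have $|D\varphi|\le C/L$, $|\varphi|\le\chi|G|\le C$ and $D(f^2)=2fDf+(Df)^2$. So this term is at most $2\|f\chi G\|e_0+Ce_0^2+C/L$.

Let $\tau_i$ exchange the cells $x-1$ and $x-i$. It preserves $\pi$ and $\varphi$, so the $i$-th summand in \eqref{split} equals $\pi(\varphi\,r(\xi_{-1})(f^2\circ\tau_i-f^2))$. Write $\tau_i$ as a product of adjacent exchanges, each used at most twice. The triangle inequality gives $\|f\circ\tau_i-f\|\le2E_L$. So the summand is at most $C\|f\chi G\|E_L+CE_L^2$.

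Absorbing the terms that contain $\|f\chi G\|$, we get $\|f\chi G\|^2\le CE_L^2+C/L$. Now divide by $L^2$ and sum over $\sqrt m\le L\le m$. Hardy's inequality $\sum_L(E_L/L)^2\le4\sum_ie_i^2$ gives \eqref{form}.
\end{proof}

\subsection{Proof of the backtracking estimate}

In this subsection $m$ is a large power of two. We begin with the product initial law.

\begin{lemma}\label{fresh}
There are $\delta_0,c_1>0$ such that, for large $m$,
\[
\PP\big(X_s=-m/8\text{ for some }s\le\delta_0m^2\big)\le e^{-c_1m}.
\]
\end{lemma}

\begin{proof}
The semigroup $F\mapsto\EE_\xi[e^{Y_s(\log r)}F(\xi(s))]$ has generator
\[
\mathcal L_0F(\xi)+q(\xi_0)F(\xi_{\cdot+1})+p(\xi_{-1})F(\xi_{\cdot-1})-\big(p(\xi_0)+q(\xi_{-1})\big)F(\xi),
\]
where $\mathcal L_0$ generates the exchanges at the vertices other than $0$. By shift invariance, this expression has integral zero under $\mu^{\otimes\ZZ}$. Hence $\EE e^{Y_s(\log r)}=1$.

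By Jensen's inequality, $\kappa=-\mu(\log r)>0$. Take $g=\log r+\kappa$. By \eqref{cross}, on $\{X_s=-m/8\}$ either $Y_s(\log r)\ge\kappa m/16$ or $U_s(-m/8)\ge\kappa m/16$. The first event has probability at most $e^{-\kappa m/16}$. By \eqref{height}, the second has probability at most $Ce^{-cm}$ for $s\le2\delta_0m^2$, if $\delta_0$ is small. After hitting $-m/8$, the tracer stays there for a unit of time with probability at least $e^{-2\gamma}$. Integrating the bound on $\PP(X_s=-m/8)$ over $s\le2\delta_0m^2$ finishes the proof.
\end{proof}

We need a similar bound for configurations that are only flat on average. Let $\ell$ be a fixed power of two, and cut $\Lambda=[-4m,4m)$ into blocks of $\ell$ cells. Put $g_a=\one_{\{a\}}-\mu(a)$ and
\[
\mathsf F=\Big\{\xi:\sum_{\text{blocks }\mathsf b}\ \sum_{a\in\cA}\Big|\sum_{y\in\mathsf b}g_a(\xi_y)\Big|\le\epsilon_1m\Big\}.
\]
Let $B$ be the event that the tracer reaches $-m/8$ by time $\delta m^2$, and before it reaches $2m$.

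\begin{proposition}\label{back}
There are $\delta\in(0,1/8]$ and $\epsilon_1>0$ with the following property. For each large $\ell$ there is $\tau_0\ge5$ such that, for all large $m$, there is a set $\mathsf A$ of configurations with
\begin{align}
&\PP_\xi(B)\le e^{-cm}&&\text{for all }\xi\notin\mathsf A,\label{back1}\\
&\PP_\xi\Big(\int_0^{\tau_0}\one_{\mathsf A\cap\mathsf F}(\xi(s))\dd s>\tau_0/2\Big)\le e^{-cm}&&\text{for all }\xi.\label{back2}
\end{align}
\end{proposition}

\begin{proof}
Take $\delta\le\min\{\delta_0,1/8\}$. Let $\mathsf A$ be the set of $\xi$ such that $\PP(B\mid\eta_\Lambda(0)=\xi_\Lambda)>e^{-c_1m/2}$. By Lemma \ref{fresh}, $\mu^{\otimes\ZZ}(\mathsf A)\le e^{-c_1m/2}$. For $\xi\notin\mathsf A$, Lemma \ref{local} gives
\[
\PP_\xi(B)\le e^{C\sqrt\delta m-c_1m/2}+2e^{-\sqrt\delta m}.
\]
This proves \eqref{back1} if $\delta$ is small.

The \emph{composition} of a block is its empirical law of types. Under $\mu^{\otimes\ZZ}$, a block has a given possible composition $\nu$ with probability at least $(\ell+1)^{-|\cA|}e^{-\ell H(\nu|\mu)}$, and the relative entropy satisfies $H(\nu|\mu)\le C\|\nu-\mu\|_1$. So, if $\epsilon_1$ is small and $\ell$ is large, every list of block compositions that occurs in $\mathsf F$ has probability at least $e^{-c_1m/4}$. Given any list of compositions, $\mathsf A\cap\mathsf F$ therefore has conditional probability at most $e^{-c_1m/4}$.

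Take $R=m$. Condition $\pi$ on $x$, on the cells outside $x+\Lambda$, and on the block compositions. The blocks are then independent and uniformly arranged, exactly as under $\mu^{\otimes\ZZ}$. The exchanges within one block form an irreducible finite chain, and logarithmic Sobolev inequalities tensorize \cite{dsc}. So the conditional law satisfies such an inequality for the exchanges within blocks, with a constant $C_\ell\ge1$ that does not depend on $m$. Apply the entropy inequality to the function $\frac{c_1m}4\one_{\mathsf A\cap\mathsf F}$, whose exponential has conditional mean at most $2$, and then average. This gives
\[
\frac{c_1m}4\,\pi(\one_{\mathsf A\cap\mathsf F}f^2)\le C_\ell\,\cE(f)+\pi(f^2)\log2 .
\]
Now use Lemma \ref{fk} with $s=\tau_0$ and $T=m^2$. Except with probability $3e^{-m}$, the time spent in $\mathsf A\cap\mathsf F$ before time $\tau_0$ and before $|X|$ reaches $m$ is at most $CC_\ell(1+\tau_0/m)$. This is at most $\tau_0/2$ if $\tau_0$, and then $m$, is large. Finally, for large $m$, $|X|$ reaches $m$ by time $\tau_0$ with probability at most $e^{-m}$.
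\end{proof}

\subsection{Proof of the lower bound on the increments}

We now prove Theorem \ref{t3}. Fix $t\in\NN$ and write $m=m_{k+1}$. The constants are chosen in this order: $\delta$ and $\epsilon_1$ from Proposition \ref{back}; a large $\ell$ and the corresponding $\tau_0$; a small $\epsilon\le\delta/4$; a large integer $K$; and a large $k_0$. The constants $c,C$ in Lemmas \ref{occ} and \ref{noback} do not depend on $\epsilon$ or $K$. Put
\[
J_j=(t-T_{j+1},t-T_j],\qquad N_s=N_s^{(t-T_{k+1},s]},\qquad S_s=S_s^{(t-T_{k+1},s]}.
\]

Call a time $s\ge0$ in $[t-3T_k,t]$ \emph{$k$-irregular} if one of the following fails for some $g=g_a$:
\begin{align}
&|N_s(y)-N_s(X_s)|\le(|y-X_s|+\sqrt m)^{3/4}&&\text{for }|y-X_s|\le4m,\label{n1}\\
&|\nabla N_s^{J_{k+1}}(y)|\le m^{-1/2}&&\text{for }|y-X_s|\le4m,\label{n2}\\
&\sum_{\text{blocks }\mathsf b}\Big|\sum_{y\in\mathsf b}\nabla N_s(X_s+y)\Big|\le\frac{\epsilon_1m}{2|\cA|}.\label{n3}
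\end{align}
Let $\cG_k(t)$ be the event that the following four conditions hold.
\begin{itemize}
\item[(G1)] The $k$-irregular times have Lebesgue measure at most $1/m_k$.
\item[(G2)] For each integer $a\in I_{k+1}$, the integral of $W(\xi(s))$ from $a$ is at most $CKm$. The integral runs until $\min\{t,a+(K+2)m^2\}$, or until $|X_s-X_a|=(K+4)m$ if that comes first.
\item[(G3)] For each integer $a\in I_{k+1}$, the tracer jumps at most $m/16$ times during $[a-1,a+\tau_0]\cap I_{k+1}$. If $a+\tau_0\le t$, then $\xi(s)$ spends time at most $\tau_0/2$ in $\mathsf A\cap\mathsf F$ during $[a,a+\tau_0]$.
\item[(G4)] The set of $s\in I_{k+1}$ such that $\xi(s)\notin\mathsf A$, and $B$ occurs by time $t$ for the process restarted at $s$, has measure at most $1$.
\end{itemize}

\begin{lemma}\label{good}
For large $k$, $\PP(\cG_k(t)^c\mid\cF_{t-T_{k+2}})\le\exp(-m_k^c)$.
\end{lemma}

\begin{proof}
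For (G2) and (G3), use the Markov property, Propositions \ref{hardy} and \ref{back}, a Poisson tail bound for the number of jumps, and a union bound over $a$. For (G4), use \eqref{back1}, Fubini's theorem and Markov's inequality.

For (G1), fix $s$. Except with conditional probability $e^{-cT_{k+2}}$, the position $X_s$ is within $4\gamma T_{k+2}$ of $X_{t-T_{k+2}}$. We apply \eqref{noise} with each such position in place of $X_s$. For \eqref{n1}, take $\phi$ to be the indicator of an interval; the failure probability is at most $2e^{-cm^{1/4}}$. For \eqref{n2}, take $\phi=\one_{\{y\}}$. The time lag is at least $13T_k$, so $\|\varphi\|_2^2\le\|\varphi\|_\infty\le Cm^{-2}$ and the failure probability is at most $2e^{-cm}$. For \eqref{n3}, take $\phi=\pm1$ on each block. There are $2^{8m/\ell}$ choices of signs, each failing with probability at most $2e^{-c\epsilon_1^2m}$, which suffices for large $\ell$. So $s$ is $k$-irregular with conditional probability at most $e^{-m^c}$. Fubini's theorem and Markov's inequality give (G1).
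\end{proof}

The path is bounded on $[0,t]$, so almost surely $\cH_j(t)$ holds for all large $j$. By downward induction it remains to prove $\cH_k(t)$ under the following assumption, which is in force for the rest of this subsection:
\[
\cG_j(t)\text{ holds for all }j\ge k,\qquad\cH_j(t)\text{ holds for all }j>k.
\]

We first bound the source terms. Let $s'\le s$ be in $I_j$, with $j>k$, and put $w=s-s'$. By \eqref{H} and \eqref{tilt} with $\lambda=1/(4m_j)$,
\begin{equation}\label{kern}
h_w(y-X_{s'})\le\frac C{\sqrt{1+w}}\exp\Big(-\frac{y-X_s}{4m_j}-\frac w{8m_j^2}\Big).
\end{equation}
Take $j=k+1$ and integrate. For $s\in I_{k+1}$, $y\in\ZZ$ and integer $d\ge0$ we get
\begin{equation}\label{Sbound}
|S_s(y)|\le Cm\,e^{-(y-X_s)/(4m)},\qquad|S_s(X_s-d)|\le C\sqrt{m(m+d)}.
\end{equation}
For the second bound, use $h_w\le Cw^{-1/2}$ when $w\le4md$ and \eqref{kern} when $w>4md$.

Now let $s\ge0$ lie in $[t-3T_k,t]$, let $|y-X_s|\le4m$, and let $j>k$. Times in $J_j$ have lag $w\ge T_j/2$. So \eqref{kern} at scale $j+1$ gives $|\nabla S_s^{J_j}(y)|\le m_j^{-1/2}$. Apply \eqref{duhamel} with $a=t-T_j$ and let $j\to\infty$. For large $j$, $\nabla P_{s-a}U_a(y)$ is a centered sum of independent terms with variance at most $CT_j^{-1/2}$. So, almost surely, it tends to zero for almost every $s$ and all $y$. Call $s$ \emph{regular} if this convergence holds and $s$ is not $j$-irregular for any $j\ge k$. By (G1), the other nonnegative times in $[t-3T_k,t]$ have measure at most $1$. At a regular time, \eqref{n2} at all scales $j\ge k$ gives
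\begin{equation}\label{old}
|\nabla(U_s-S_s-N_s)(y)|\le Cm^{-1/2},\qquad|y-X_s|\le4m.
\end{equation}
Together with \eqref{n1}, this yields
\begin{equation}\label{err}
\big|(U_s-S_s)(y)-(U_s-S_s)(X_s)\big|\le C(|y-X_s|+\sqrt m)^{3/4},\qquad|y-X_s|\le4m.
\end{equation}
By linearity, these bounds hold for every centered $g$.

The next lemma is the heart of the proof.

\begin{lemma}\label{occ}
For every $x\in\ZZ$, the set of $s\ge0$ in $[t-2T_k,t]$ with $|X_s-x|\le m$ has measure at most $\epsilon m^2$.
\end{lemma}

\begin{proof}
Let $s_1$ be any time in this set. It suffices to bound the measure of the part before $s_1$. Put $s_0=\inf\{s\in I_{k+1}:X_s\ge x-Km\}$; no time in the set precedes $s_0$. By $\cH_{k+1}(t)$,
\[
s_1-s_0\le(K+2)m^2,\qquad x-(K+1)m\le X_s\le x+2m\quad\text{for }s\in[s_0,s_1].
\]
In particular $s_0\ge t-3T_k$, so either $s_0=0$ or $X_{s_0}=x-Km$. By (G2) with $a=\lceil s_0\rceil$,
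\begin{equation}\label{budget}
\int_{s_0}^{s_1}W(\xi(s))\dd s\le CKm.
\end{equation}

Take $g=r-\mu(r)$ and $\beta=(1-\mu(r))/2>0$. Suppose that $Q_L(\xi(s))\le\beta^2$. Then the mean of $r$ over the $L$ cells to the left of the tracer is at least $1-\beta$. By Jensen's inequality, its mean over the $L$ cells to the right is at least $1/(1+\beta)\ge1-\beta$. Since $1-\beta-\mu(r)=\beta$,
\begin{equation}\label{slope}
U_s(X_s-L)-U_s(X_s)\ge\beta L,\qquad U_s(X_s)-U_s(X_s+L)\ge\beta L.
\end{equation}

\emph{Choice of a scale.} We have $\sum_{\sqrt m\le L\le m^{3/4}}1/L\ge c\log m$. So by \eqref{budget} there is $L\in[\sqrt m,m^{3/4}]$ with
\begin{equation}\label{pigeon}
\frac1L\int_{s_0}^{s_1}Q_L(\xi(s))\dd s\le\frac{CKm}{\log m}.
\end{equation}
Let $n=\lfloor\beta L/(16(1+\|g\|_\infty))\rfloor$. Write $\tilde F(y)$ for the average of $F$ over $[y-n,y+n]$.

\emph{The barrier.} Put
\[
\psi_{s_0}(y)=\frac\beta2\,(x-Km/2-y)^+,\qquad\psi_s=P_{s-s_0}\psi_{s_0}.
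\]
Each $\psi_s$ is nonnegative and $(\beta/2)$-Lipschitz. We claim that
\begin{equation}\label{init}
|S_{s_0}|\le\psi_{s_0}+Cme^{-K/16}\quad\text{on }\ZZ.
\end{equation}
If $s_0=0$, then $S_{s_0}=0$. Otherwise $X_{s_0}=x-Km$. For $y\ge X_{s_0}+Km/4$ use the first bound in \eqref{Sbound}. For the other $y$, put $d=(X_{s_0}-y)^+$. Then \eqref{Sbound} gives $|S_{s_0}(y)|\le C\sqrt{m(m+d)}\le\frac\beta2(Km/4+d)\le\psi_{s_0}(y)$ if $K$ is large. This proves \eqref{init}.

Next use $z^+\le8me^{z/(8m)}$ and $P_we^{-\lambda\,\cdot}\le e^{2\lambda^2w}e^{-\lambda\,\cdot}$ with $\lambda=1/(8m)$. They give
\begin{equation}\label{psi}
\psi_s(y)\le Cme^{-K/32}\qquad\text{for }y\ge x-2m,\ s\in[s_0,s_1].
\end{equation}

\emph{The maximum principle.} The function $Z_s=\tilde S_s-\tilde\psi_s$ satisfies, for almost every $s$,
\[
\partial_sZ_s(y)=\Delta Z_s(y)+\frac{b_s}{2n+1}\one_{\{|y-X_s|\le n\}},
\]
and $\limsup_{|y|\to\infty}Z_s(y)\le0$. So $\Phi(s)=\max\{0,\sup_yZ_s(y)\}$ is Lipschitz in $s$. For almost every $s$ with $\Phi(s)>0$, we have $\Phi'(s)=\partial_sZ_s(y)$ at a maximizer $y$, and there $\Delta Z_s(y)\le0$.

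Suppose that $s$ is regular, that $Q_L(\xi(s))\le\beta^2$, and that $|y-X_s|\le n$. The function $U_s$ is $\|g\|_\infty$-Lipschitz. So \eqref{err} and the first inequality in \eqref{slope} give
\[
Z_s(y-L)-Z_s(y)\ge\beta L-4n\|g\|_\infty-CL^{3/4}-\frac\beta2L>0 .
\]
Thus $y$ is not a maximizer, and $\Phi'(s)\le0$ at almost every such time. At the remaining times $\Phi'(s)\le C/L$, and their measure is at most $1+\beta^{-2}\int_{s_0}^{s_1}Q_L\dd s$. By \eqref{init} and \eqref{pigeon},
\[
\Phi(s)\le Cme^{-K/16}+CKm/\log m,\qquad s\in[s_0,s_1].
\]
The same bound holds with $-\tilde S_s-\tilde\psi_s$ in place of $Z_s$. For this, compare $y$ with $y+L$ and use the second inequality in \eqref{slope}.

By Lemma \ref{heat}, $|\nabla S_s|\le C\log m$. So removing the averaging costs at most $Cm^{3/4}\log m$. In view of \eqref{psi}, there is $C_1$, independent of $K$, such that for large $m$
\begin{equation}\label{small}
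|S_s(y)|\le C_1e^{-K/32}m\qquad\text{for }y\ge x-2m,\ s\in[s_0,s_1].
\end{equation}

\emph{Conclusion.} Let $L_1=\lceil4C_1e^{-K/32}m/\beta\rceil$. If $K$, and then $m$, is large, $[L_1,2L_1]\subset[\sqrt m,m]$. Let $s\in[s_0,s_1]$ be regular, with $|X_s-x|\le m$. For $L'\in[L_1,2L_1]$, \eqref{err} and \eqref{small} give
\[
U_s(X_s-L')-U_s(X_s)\le\beta L'/2+C(L')^{3/4}<\beta L'.
\]
So \eqref{slope} fails at scale $L'$, and $Q_{L'}(\xi(s))>\beta^2$. Hence $W(\xi(s))\ge c/L_1$. By \eqref{budget}, the time to be estimated is at most
\[
1+CKmL_1\le CKe^{-K/32}m^2.
\]
This is at most $\epsilon m^2$ for large $K$.
\end{proof}

\begin{lemma}\label{noback}
If $s'\le s''$ are in $I_k$ and $s''-s'\le\delta m^2$, then $X_{s''}-X_{s'}>-m/4$.
\end{lemma}

\begin{proof}
We first show that $\xi(s)\in\mathsf F$ at every regular time $s\in I_k$. Take $g=g_a$. Let $z(w)$ be the distance from $X_{s-w}$ to $[X_s-4m,X_s+4m]$. Since $h_w$ is even and unimodal,
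\begin{equation}\label{tv}
\sum_{y\in\Lambda}|\nabla S_s(X_s+y)|\le C\int_{\{w\ge0:\,s-w\in I_{k+1}\}}h_w(z(w))\dd w .
\end{equation}
By $\cH_{k+1}(t)$ we have $X_{s-w}\le X_s+m$ and $w\le m(z(w)+5m)$. So \eqref{tilt} with $\lambda=1/(4m)$ gives $h_w(z(w))\le Cw^{-1/2}e^{-z(w)/(8m)}$. The lags $w\ge T_k$ therefore contribute at most $1$ to \eqref{tv}. By Lemma \ref{occ}, the lags $w<T_k$ with $z(w)\in[im,(i+1)m)$ have measure at most $3\epsilon m^2$. They contribute at most $C\sqrt\epsilon\,me^{-i/8}$. Hence \eqref{tv} is at most $C\sqrt\epsilon\,m+1$. If $\epsilon$ is small, this bound, \eqref{n3} and \eqref{old} show that $\xi(s)\in\mathsf F$.

Now suppose that $X_{s''}\le X_{s'}-m/4$, and put $a=\lceil s'\rceil$. By (G3), $s''>a+\tau_0$. Since $\tau_0\ge5$, there is a regular time $s\in[a,a+\tau_0]$ that is outside the set in (G4) and has $\xi(s)\notin\mathsf A\cap\mathsf F$. Then $\xi(s)\notin\mathsf A$. By (G3), $X_{s''}\le X_s-m/8$. By $\cH_{k+1}(t)$, the tracer stays at or below $X_{s''}+m<X_s+2m$ during $[s,s'']$. So $B$ occurs by time $t$ for the process restarted at $s$. This contradicts the choice of $s$.
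\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Lemma \ref{good} is the first assertion. For the second, let $s'\le s$ be in $I_k$ and put $w=s-s'$. Since $m_k=m/2$, we must show that $X_s-X_{s'}\ge2w/m-m/2$.

If $w\le\delta m^2$, this follows from Lemma \ref{noback}, because $\delta\le1/8$. Let $w>\delta m^2$. During $[s',s]$ the tracer stays in $[X_{s'}-m,X_s+m]$. This range is covered by at most $(X_s-X_{s'})/(2m)+2$ intervals of length $2m$. By Lemma \ref{occ} and $\epsilon\le\delta/4$,
\[
X_s-X_{s'}\ge\frac{2w}{\epsilon m}-4m\ge\frac w{\epsilon m}\ge\frac{2w}m .\qedhere
\]
\end{proof}

\subsection{Proof of the law of large numbers and the invariance principle}

Call an integer $n\ge0$ \emph{fresh} if all objects read during $[0,n]$ are to the left of the tracer at time $n$. Let $\zeta_n$ be the first time after $n$ at which the tracer reads an object that was on its left at time $n$.

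Let $\mathcal K_n$ be generated by the rings and attempts in $[0,n]$ and the types read in $[0,n]$. Given $\mathcal K_n$, the unread types are i.i.d.\ with law $\mu$. An object can change sides only by being read. So until $\zeta_n$ the motion of the tracer depends only on the later rings and attempts, and on the types to its right at time $n$. Consequently, if $n$ is fresh, then given $\mathcal K_n$ the increments of $X$ up to $\zeta_n$, the fresh times in that period and $\zeta_n-n$ have, after the time shift, the same joint law as for $n=0$.

A \emph{sprint of length $d$ at time $n$} is the following event. During $(n,n+1]$ no clock rings at $X_n,\dots,X_n+d$, and there are exactly $d$ attempts, all to the right and with marks at most $\min p/\gamma$. Its conditional probability given $\cF_n$ is a positive constant depending on $d$.

\begin{lemma}\label{escape}
We have $\PP(w\le\zeta_0<\infty)\le Ce^{-w^c}$ for all $w\ge1$, and $\PP(\zeta_0=\infty)>0$.
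\end{lemma}

\begin{proof}
Let $\zeta^{(d)}$ be the first time at which an object that started in a cell $y<-d$ is read. Before that time these objects are to the left of the tracer, so only their jumps to the right can be suppressed. For $0<\lambda\le1$, the sum of $\exp(\lambda\cdot\text{position}-2\lambda^2s)$ over these objects, stopped at $\zeta^{(d)}$, is therefore a supermartingale. Its initial value is at most $1/\lambda$.

Let $w$ be a large integer and take $\lambda=w^{-1/2}$. By the maximal inequality, one of these objects reaches $w^{2/3}$ by time $2w\wedge\zeta^{(d)}$ with probability at most $C\sqrt w\,e^{-w^{1/6}}$. Apply Theorem \ref{t2} with $t=2w$ and the least $k$ with $T_k\ge2w$. It gives $X_s>w^{2/3}+1$ on $[w,2w]$, except with probability $Ce^{-w^c}$. Summing over dyadic $w$, we get $\PP(w\le\zeta^{(d)}<\infty)\le Ce^{-w^c}$, uniformly in $d\ge0$. The case $d=0$ is the first claim.

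For fixed $w$, $\PP(\zeta^{(d)}\le w)\to0$ as $d\to\infty$. So $\PP(\zeta^{(d)}=\infty)>0$ for some $d$. Given a sprint of length $d$ at time $0$, and the rings and attempts up to time $1$, the configuration $\xi(1)$ has law $\mu^{\otimes\ZZ}$. The objects that started on the left are then in the cells $y<X_1-d$. This gives the second claim.
\end{proof}

\begin{lemma}\label{often}
A given interval of length $w$ in $[0,\infty)$ contains a fresh time with probability at least $1-Ce^{-w^c}$.
\end{lemma}

\begin{proof}
Let $\cG'_j(t)$ be the event that $\cG_j(t)$ holds and that every free path which comes within distance $2$ of the tracer during $I_j$ has oscillation at most $m_j^{5/2}$ on $I_j$. The tracer makes at most $4\gamma T_j$ jumps during $I_j$, except with probability $e^{-cT_j}$. So a union bound over free paths gives $\PP(\cG'_j(t)^c\mid\cF_{t-T_{j+2}})\le\exp(-m_j^c)$ for large $j$. Fix a large $k$ such that these bounds sum to at most $1/2$ over $j\ge k$.

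Suppose that $\cG'_j(t)$ holds for all $j\ge k$. Consider an object read by time $t$, and let $s\le t$ be the last time at which it was adjacent to the tracer. After $s$ it follows a free path. Let $j\ge k$ be minimal with $t-s\le T_j$. If $j>k$, then $\cH_j(t)$ gives $X_t-X_s\ge m_j^3/16-m_j$, so at time $t$ the object is to the left of the tracer. If $j=k$, then $X_s\le X_t+m_k$, so it is in a cell $y<X_t+m_k^3$. Hence a sprint of length $m_k^3$ at time $t$ makes $t+1$ fresh.

Let $j^*$ be maximal with $T_{j^*+2}\le\sqrt w$. Choose at least $c\sqrt w$ integer times $t_i$, spaced $T_{j^*+2}+1$ apart, with each $t_i+1$ in the given interval. Given $\cF_{t_{i-1}+1}$, there is probability at least $c$ that $\cG'_j(t_i)$ holds for all $k\le j\le j^*$ and that the sprint occurs at time $t_i$. So this happens for some $i$, except with probability $e^{-c\sqrt w}$. The events $\cG'_j(t_i)$ with $j>j^*$ all hold except with probability $Ce^{-w^c}$.
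\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\tau_1<\tau_2<\cdots$ be the fresh times $n\ge1$ with $\zeta_n=\infty$. Let $n_1$ be the first positive fresh time, and let $n_{i+1}$ be the first fresh time that is at least $\zeta_{n_i}$. These are stopping times for $(\mathcal K_n)$, and each trial succeeds, in the sense that $\zeta_{n_i}=\infty$, with conditional probability $\PP(\zeta_0=\infty)>0$. If $\tau_1>w$, then one of three things happens:
\begin{itemize}
\item some fresh $n\le w$ has $n+\sqrt w\le\zeta_n<\infty$;
\item some interval of length $\sqrt w$ in $[0,w]$ contains no fresh time;
\item the first $\lfloor\sqrt w/2\rfloor-1$ trials all fail.
\end{itemize}
Lemmas \ref{escape} and \ref{often} give $\PP(\tau_1>w)\le Ce^{-w^c}$. So $\tau_1$ and the number of jumps before $\tau_1$ have moments of all orders.

If $n'<n$ and $\zeta_n=\infty$, then $\zeta_{n'}=\infty$ if and only if $\zeta_{n'}>n$. Thus $\{\tau_i=n\}$ is the intersection of $\{\zeta_n=\infty\}$ with an event of $\mathcal K_n$ on which $n$ is fresh. It follows that the pieces of the path between $\tau_i$ and $\tau_{i+1}$, $i\ge1$, are i.i.d. Their law is that of the path up to $\tau_1$ under $\hat\PP=\PP(\,\cdot\mid\zeta_0=\infty)$. The strong law and Donsker's theorem give both limit theorems, with
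\[
v=\frac{\hat\EE X_{\tau_1}}{\hat\EE\tau_1},\qquad
\sigma^2=\frac{\hat\EE(X_{\tau_1}-v\tau_1)^2}{\hat\EE\tau_1}.
\]
Under $\hat\PP$ we have $X_{\tau_1}\ge0$. Sprints of length $1$ and $2$ at time $0$ show that $(\tau_1,X_{\tau_1})$ takes each of the values $(1,1)$ and $(1,2)$ with positive probability. Hence $v>0$ and $\sigma>0$.

Finally, $Y_s(1/p)-\int_0^s(1-r(\xi_{-1}(s')))\dd s'$ is a martingale with bounded jumps and bounded jump rate; this is the martingale of \cite{mohanty}. Take $g=1/p-\mu(1/p)$. By \eqref{height} and a union bound over $|y|\le4\gamma s$, $U_s(X_s)/s\to0$ in probability. If $r$ is constant, \eqref{cross} gives $\mu(1/p)\,v=1-r$.
\end{proof}

\section{Technical lemmas}\label{tech}

\begin{lemma}\label{heat}
The kernel $h_w$ is even and unimodal, and $|\nabla h_w|\le C/(1+w)$. For $0\le\lambda\le1$ and $z\in\ZZ$,
\begin{equation}\label{tilt}
h_w(z)\le C(1+w)^{-1/2}e^{-\lambda z+2\lambda^2w}.
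\end{equation}
\end{lemma}

\begin{proof}
The first statements are standard. For \eqref{tilt}, note that $h_w(z)e^{\lambda z-2w(\cosh\lambda-1)}$ is the law of a difference of independent Poisson variables with means $we^{\pm\lambda}$. This law is bounded by $C(1+w)^{-1/2}$, and $\cosh\lambda-1\le\lambda^2$.
\end{proof}

\begin{lemma}[Bernstein's inequality, see \cite{vdg}]\label{bern}
If a martingale $M$ with $M_0=0$ has jumps bounded by $b$ and $\langle M\rangle_\infty\le a$, then $\PP(|M_s|\ge\lambda)\le2\exp(-\lambda^2/(2a+2b\lambda))$ for all $s$ and $\lambda>0$.
\end{lemma}

\begin{lemma}
Let $a<a'\le s$. Let $\phi:\ZZ\to\RR$ be finitely supported and $\cF_a$-measurable, and put $\varphi=P_{s-a'}\phi$. For $\lambda>0$,
\begin{equation}\label{noise}
\PP\Big(\Big|\sum_y\phi(y)\nabla N_s^{(a,a']}(y)\Big|\ge\lambda\Bigm|\cF_a\Big)
\le2\exp\Big(-\frac{c\lambda^2}{\|\varphi\|_2^2+\lambda\|\varphi\|_\infty}\Big).
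\end{equation}
Moreover, for $s\ge0$, $y\in\ZZ$ and $\lambda>C\sqrt s$,
\begin{equation}\label{height}
\PP(|U_s(y)|\ge\lambda)\le4\exp\Big(-\frac{c\lambda^2}{|y|+\lambda}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The sum in \eqref{noise} equals $-\int_a^{a'}\sum_z\nabla P_{a'-s'}\varphi(z-1)\dd M_{s'}(z)$. Its jumps are at most $C\|\varphi\|_\infty$. Its predictable quadratic variation is at most $C\int_0^\infty\|\nabla P_w\varphi\|_2^2\dd w\le C\|\varphi\|_2^2$. Apply Lemma \ref{bern}.

For \eqref{height}, use \eqref{duhamel} with $a=0$. The source term is at most $C\sqrt s$. The martingale term has bounded jumps and quadratic variation at most $C\int_0^s\|h_w\|_2^2\dd w\le C\sqrt s$. Finally, $P_sU_0(y)=\sum_zc_zg(\eta_z(0))$ with $|c_z|\le1$ and $\sum_z|c_z|\le|y|+C\sqrt s$. Apply Lemma \ref{bern} to the last two terms.
\end{proof}

\begin{lemma}[Localization]\label{local}
Let $\Lambda=[-n,n)$ and $T\ge1$. Let $A$ be an event determined by $X$ and $\eta_\Lambda$ up to time $T$ or the first time at which $|X|=n-1$, whichever comes first. Let $\nu$ be a product measure on the cells outside $\Lambda$ whose marginals give every type mass at least $\alpha$. For every $\xi$,
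\[
\PP_\xi(A)\le\alpha^{-C\sqrt T}\,\PP_{\xi_\Lambda\otimes\nu}(A)+2e^{-\sqrt T}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of cells outside $\Lambda$ whose free path enters $\Lambda$ by time $T$. It depends only on the rings. While $|X|<n$, an object from outside follows its free path until it enters $\Lambda$. So, given the rings and attempts, $A$ depends only on the initial types in $\Lambda\cup\mathcal S$. Under $\xi_\Lambda\otimes\nu$ these agree with $\xi$ with probability at least $\alpha^{|\mathcal S|}$. It remains to show that $\PP(|\mathcal S|>C\sqrt T)\le2e^{-\sqrt T}$.

Consider the paths on one side of $\Lambda$. Let $f_w(y)$ be the probability that a free path from $y$ enters $\Lambda$ within time $w$, with $f_w=1$ on $\Lambda$. Stop each path when it enters $\Lambda$. The sum of $f_{T-s}(\text{position at time }s)$ over these paths is a martingale. It starts below $C\sqrt T$ and ends at the number of paths that have entered. A ring changes it by $0$ or by $\pm\nabla f_{T-s}(y)$, since exchanging two unstopped paths leaves the sum unchanged. The reflection principle gives $|\nabla f_w|\le C(1+w)^{-1/2}$, and on one side $\sum_y|\nabla f_w(y)|\le1$. So the jumps are at most $1$ and the quadratic variation is at most $C\sqrt T$. Apply Lemma \ref{bern}.
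\end{proof}

\begin{lemma}\label{fk}
Let $1\le m\le R$, $T\ge1$, $0\le s\le T$ and $\lambda\ge0$. Let $V\ge0$ be a function of $(\xi_y)_{-4m\le y<4m}$ such that $\pi(\chi^2Vf^2)\le\cE(f)+\lambda\pi(f^2)$ for all local $f$. Let $\zeta$ be the first time at which $|X|=R$. For every $\xi$,
\[
\PP_\xi\Big(\int_0^{s\wedge\zeta}V(\xi(s'))\dd s'\ge\lambda s+C(R+\sqrt T)\Big)\le3e^{-\sqrt T}.
\]
\end{lemma}

\begin{proof}
Start the confined process from $\pi$. The Feynman--Kac bound for reversible processes (\cite{kl}, Appendix 1, Section 7) gives $\EE_\pi\exp(\int_0^s\chi^2V\dd s')\le e^{\lambda s}$. If $X_0=0$, then before $\zeta$ the confined and the original process agree and $\chi=1$.

Take $\Lambda=[-R-4m,R+4m)$. The event $\{x=0,\ \eta_\Lambda=\xi_\Lambda\}$ has $\pi$-probability at least $e^{-CR}$. Given this event, the other cells have a product law $\nu$ with marginals bounded below. By Markov's inequality, for $u>0$,
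\[
\PP_{\xi_\Lambda\otimes\nu}\Big(\int_0^{s\wedge\zeta}V(\xi(s'))\dd s'\ge\lambda s+u\Big)\le e^{CR-u}.
\]
Apply Lemma \ref{local}, and take $u$ to be a large multiple of $R+\sqrt T$.
\end{proof}

\end{document}
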